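# Exact Subgame Perfect Equilibria in Stochastic Reachability Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider multiplayer turn-based games on a finite graph in which some vertices are controlled by chance. Without chance, such a game has a subgame perfect equilibrium (SPE) whenever the objectives are ω-regular. With chance, the existence of an SPE has been open even for reachability objectives. Flesch, Kuipers, Schoenmakers and Vrieze obtained approximate SPEs in 2010, and exact ones only for deterministic transitions.

We settle this problem. First, every stochastic reachability game, and every positive recursive game with perfect information, has an exact SPE in pure finite-memory strategies, and such an SPE can be computed. This follows from an existence theorem for weak SPEs under arbitrary prefix-independent payoffs. Second, the same conclusion holds for safety games, for discounted games, and when each player minimizes the expected cost of reaching his own target. Third, it fails for ω-regular objectives: a two-player game with a Büchi and a co-Büchi objective has no ε-SPE for ε < 1/6, even in randomized strategies.

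## 1 Introduction

Games on graphs model systems made of several components, each with its own objective. Chance vertices account for what no component controls, such as failures or message losses. A Nash equilibrium of such a game may rest on threats that nobody would carry out. A *subgame perfect equilibrium* (SPE) excludes them, since it must remain an equilibrium after every history.

Without chance, the existence of SPEs is well understood. Ummels [18] proved it for ω-regular objectives. Brihaye, Bruyère, Meunier and Raskin [3] constructed finite-memory SPEs in quantitative reachability games. With chance, exact Nash equilibria still exist for ω-regular objectives [6, 19]. Flesch, Kuipers, Schoenmakers and Vrieze [9] proved that ε-SPEs exist, for every ε > 0, in positive recursive games with perfect information, but they reach ε = 0 only for deterministic transitions. To our knowledge, the following question has remained open since.

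> Does every finite turn-based stochastic game with reachability objectives have an SPE? Does every such game with ω-regular objectives have one?

Letting ε tend to 0 does not answer it. A limit of profiles that reach the targets may never reach them, and a game can have ε-SPEs for all ε > 0 and no SPE [17].

**Contributions.** We answer the first question positively and the second negatively.

Every reachability game and every positive recursive game has a pure finite-memory SPE, which is computable when the data are rational (Theorem 17). The same holds for safety and discounted games, where the new point is that pure finite-memory strategies suffice. It also holds when each player minimizes the expected weight of the path to his target (Theorem 19). For arbitrary bounded prefix-independent payoffs, we obtain a pure finite-memory *weak* SPE (Theorem 16).

For Büchi and co-Büchi objectives, even approximate SPEs may fail to exist (Theorem 23). We determine exactly which combinations of reachability, safety, Büchi and co-Büchi objectives guarantee an SPE (Corollary 24).

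Our starting point is the method of [3]. There, one considers only one-shot deviations, iterates an operator along the ordinals, and tracks the worst continuation for each player at each vertex. An equilibrium is then assembled from finitely many lassos that attain these worst values.

With chance, there are infinitely many payoff vectors and the worst ones need not be attained. We therefore reverse the iteration: it *adds* credible punishments, and we show that at each limit ordinal they are still realized by a finite Markov chain. The iteration starts from one profile whose credibility is assumed, and it ends by justifying another one. Only finitely many profiles are involved, so these justifications close into a cycle and no assumption remains.

**Related work.** The use of one worst continuation per player goes back to Abreu [1]. Iterations on such lower bounds appear in [9, 10] and, as the negotiation function, in [2]. Our witnesses are a stochastic form of the symbolic witnesses of [4]. Weak SPEs for prefix-independent payoffs without chance were obtained in [5], and we reuse the reduction to bottom components made there. In Section 5 we use the idea of fixing winning strategies from [18].

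Memory is unavoidable in the presence of chance: stationary Nash equilibria may fail to exist for reachability [15, 19] and for safety [14]. Without chance, randomized stationary SPEs exist for both [20]. Discounted games have randomized stationary equilibria [8], and compactness gives pure SPEs with no control on memory [13]. Without chance, recursive games with payoffs of both signs have ε-SPEs [16]. A game with no ε-SPE is given in [11]. Its payoffs take three values, whereas our counterexample has win-lose objectives.

**Organization of the article.** Section 2 introduces the games and the equilibria. Section 3 contains the central construction, and Section 4 applies it to reachability and related payoffs. Section 5 treats expected costs. Section 6 gives the counterexample, and Section 7 concludes.

## 2 Preliminaries and Notions of Equilibrium

This section fixes the model and extends the weak SPEs of [3] to games with chance.

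### 2.1 Stochastic Games

**Definition 1.** A *game* consists of:

- a finite set $\Pi$ of players;
- a finite directed graph $(V,E)$ in which every vertex has a successor;
- a partition of $V$ into sets $V_i$, $i\in\Pi$, and a set of *chance* vertices;
- for each chance vertex $v$, a distribution $p(v,\cdot)$ whose support is the set of successors of $v$;
- for each player $i$, a Borel payoff function $f_i$ on plays, either bounded or with values in $[-\infty,0]$.

*Plays* and *histories* are infinite and non-empty finite paths, starting at any vertex. Each player maximizes his expected payoff. Inequalities and minima between vectors are componentwise.

A *reachability*, *safety*, *Büchi* or *co-Büchi* objective pays 1 if a given set of vertices is visited at least once, never, infinitely often, or finitely often, respectively. It pays 0 otherwise. In a *positive recursive game*, some absorbing vertices $t$ carry a vector $r(t)\ge 0$. A play pays $r(t)$ if it reaches $t$, and 0 if it reaches none of them.

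A function $f_i$ is *prefix-independent* if removing the first vertex of a play does not change its payoff. It is *lower semicontinuous* if $f_i(\rho)\le\liminf_n f_i(\rho^n)$ whenever $\rho^n\to\rho$ in the product topology.

### 2.2 Strategies and Equilibria

A *strategy* of player $i$ maps each history ending in $V_i$ to a distribution on the successors of its last vertex. It is *pure* if it never randomizes, and *finite-memory* if it is computed by a finite automaton reading the history. For a profile $\bar\sigma$, let $P_i(\bar\sigma\mid h)$ be the expectation of $f_i$ when the play begins with $h$ and continues according to $\bar\sigma$.

Let $\bar\sigma$ be pure. A *deviation step* is a move of a player that differs from the move prescribed by $\bar\sigma$. A strategy $\sigma'_i$ is *finitely deviating after $h$* if, against $\sigma_{-i}$, it almost surely makes finitely many deviation steps after $h$. It is *one-shot deviating after $h$* if it differs from $\sigma_i$ only at $h$.

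**Definition 2.** A profile $\bar\sigma$ is an *ε-SPE* if
$$P_i(\sigma_i',\sigma_{-i}\mid h)\le P_i(\bar\sigma\mid h)+\varepsilon$$
for all histories $h$, players $i$ and strategies $\sigma'_i$. An *SPE* is a 0-SPE. A pure profile is a *weak SPE* (resp. *very weak SPE*) if the inequality holds with ε = 0 for all $\sigma_i'$ that are finitely (resp. one-shot) deviating after $h$.

**Example 3.** The game $\mathcal G_p$ has three absorbing vertices, with payoffs
$$r(a)=(\tfrac12,1),\qquad r(b)=(0,\tfrac12),\qquad r(z)=(1,0).$$
At $u$, player 1 either stops by moving to $a$, or passes to $v$. At $v$, player 2 either stops by moving to $b$, or passes to the chance vertex $c$. From $c$ the play goes to $z$ with probability $p$, and otherwise to $u$.

For $p>0$, absorption is almost sure and we view $\mathcal G_p$ as a positive recursive game. In $\mathcal G_0$ we give payoff $(1,0)$ to the plays that are never absorbed. Up to normalization, $\mathcal G_0$ is the game of Solan and Vieille [17].

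The next proposition is the one-shot deviation principle, proved in [3] for games without chance.

**Proposition 4.** *Suppose that the payoffs are bounded. Every very weak SPE is a weak SPE. If the payoffs are lower semicontinuous, it is an SPE.*

*Proof.* Let $\bar\sigma$ be a very weak SPE, and fix $h$ and $\sigma'_i$. Let $\sigma_i^n$ follow $\sigma'_i$ for $n$ moves after $h$, and $\sigma_i$ afterwards. The one-shot inequalities show that $P_i(\sigma^n_i,\sigma_{-i}\mid h)$ is nonincreasing in $n$. Hence it is at most $P_i(\bar\sigma\mid h)$.

Draw a play $\rho$ according to $(\sigma_i',\sigma_{-i})$ after $h$. Let $\rho^n$ copy $\rho$ until the first deviation step beyond those $n$ moves, and from that position follow $\bar\sigma$ with fresh randomness. If there is no such step, let $\rho^n=\rho$. Then $\rho^n$ has the law induced by $(\sigma_i^n,\sigma_{-i})$, and $\rho^n\to\rho$.

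If $\sigma'_i$ is finitely deviating, then almost surely $\rho^n=\rho$ for large $n$. In this case, and also when $f_i$ is lower semicontinuous, we have $f_i(\rho)\le\liminf_n f_i(\rho^n)$ almost surely. Fatou's lemma concludes. ∎

## 3 Finite Witnesses

In this section we work with *terminal games*. The play stops in a set $T\subseteq V$ of terminal vertices, which belong to nobody and carry payoffs $r:T\to\mathbb R^\Pi$. We assume that $T$ is reachable from every vertex, and we write $N=V\setminus T$. The payoffs of non-terminating plays are irrelevant here.

The following objects take the place of the lassos of [3].

**Definition 5.** A *chart* is a finite set of nodes, each lying *over* a vertex, such that:

- a node over a vertex $v$ of a player has one child, over a successor of $v$;
- a node over a chance vertex $v$ has one child over each successor $v'$, taken with probability $p(v,v')$;
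- a node over $T$ has no child, and some node over $T$ is reachable from every node.

A chart is thus an absorbing Markov chain. The *value* $\gamma(q)\in\mathbb R^\Pi$ of a node $q$ is the expected terminal payoff from $q$.

**Definition 6.** A node $q$ over $v\in V_i$ is *supported* by a chart $Q$ if, for each successor $v'$ of $v$, some node $q'$ of $Q$ over $v'$ satisfies $\gamma_i(q')\le\gamma_i(q)$. Nodes over chance or terminal vertices are always supported. A *witness* is a chart that has a node over every vertex and supports all its own nodes.

Whether a node is supported by $Q$ depends only on its vertex and its value. The main result of this section is the following.

**Theorem 7.** *Every terminal game has a witness.*

We first give an example, and explain why witnesses are useful.

**Example 8.** In $\mathcal G_{1/3}$, consider the chart
$$u_0\to a,\qquad v_0\to b,\qquad c_0\to\{z,u_1\},\qquad u_1\to v_1\to c_1\to\{z,u_0\}.$$
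The nodes $u_1,v_1,c_1$ have value $(\frac23,\frac23)$, and $c_0$ has value $(\frac79,\frac49)$. The chart is a witness. Player 1 stops at $u_0$ because of the threat $v_0$. Player 2 stops at $v_0$ because of the threat $c_0$, which leads back to $u_0$. The justification is circular, as it will be in the general proof.

**Lemma 9.** *A witness yields a pure finite-memory profile that terminates almost surely after every history and is a very weak SPE.*

*Proof.* The memory is a node over the current vertex, and the profile prescribes the move to its child. After a prescribed move or a chance move, the memory passes to the corresponding child. After a deviation to $v'$, it passes to a node $q'$ given by Definition 6. The payoff after any history is the value of the current node, so no one-shot deviation is profitable. ∎

A *routing* is a choice $\tau$ of one successor at each vertex of a player, such that $T$ remains reachable from every vertex. Moving along shortest paths to $T$ is a routing. A routing defines a chart $Q_\tau$ with one node over each vertex $v$, whose value we denote by $\gamma^\tau(v)$.

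The proof of Theorem 7 is by induction on $|N|$, the case $N=\emptyset$ being trivial. **For the rest of this section we assume the theorem for all terminal games with fewer non-terminal vertices.** The steps are as follows.

- We fix a routing $\tau$, accept its values without justification, and describe the punishments that can be derived from them (Section 3.1).
- We strengthen these punishments by a transfinite iteration, until they support some routing (Section 3.2).
- We follow the resulting map on routings until it cycles (Section 3.3).

We will often use the following comparison principle.

**Lemma 10.** *Let $X$ be a set of non-terminal nodes of a chart, let $k\in\Pi$, and let $\varphi$ be a real function on the nodes of $X$ and their children. Suppose that:*

- *for each $q\in X$, the number $\varphi(q)$ is at most the mean of $\varphi$ over the children of $q$;*
- *$\varphi\le\gamma_k$ on the children outside $X$.*

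*Then $\varphi\le\gamma_k$ on $X$. If both hypotheses hold with equality, so does the conclusion.*

*Proof.* The chain leaves $X$ almost surely. Until then $\varphi$ is a bounded submartingale, or a martingale in the case of equality. Apply optional stopping. ∎

### 3.1 Available Vectors

Fix a routing $\tau$.

**Definition 11.** A chart is *$\tau$-admissible* if each of its nodes, over $v$ say, is supported by that chart or has value $\gamma^\tau(v)$. A vector $a\in\mathbb R^\Pi$ is *available* at $v$ if some $\tau$-admissible chart has nodes $q_k(v)$ over $v$, for $k\in\Pi$, such that
$$\gamma(q_k(v))\ge a\qquad\text{and}\qquad\gamma_k(q_k(v))=a_k. \tag{1}$$

An available vector need not be the value of any single node. It says that each player can be held to exactly his coordinate while nobody gets less than his own.

A disjoint union of $\tau$-admissible charts is $\tau$-admissible. Hence finitely many available vectors can always be realized in one chart.

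**Lemma 12.**

1. *The vector $\gamma^\tau(v)$ is available at $v$. The minimum of two vectors available at $v$ is available at $v$.*
2. *Let $a(v')$ be available at each successor $v'$ of $v\in N$. If $v$ is a chance vertex, then $\sum_{v'}p(v,v')a(v')$ is available at $v$. If $v\in V_i$ and the successor $v^*$ maximizes $a_i$, then $a(v^*)$ is available at $v$.*
3. *Let $\emptyset\ne C\subsetneq N$ contain all successors of its chance vertices, and let $a(v')$ be available at each $v'\notin C$. Then there is an edge $(v,v')$ with $v\in C$ and $v'\notin C$ such that $a(v')$ is available at $v$.*

*Proof.* (1) The chart $Q_\tau$ is $\tau$-admissible. For a minimum, take for each $k$ the node $q_k(v)$ of the vector with the smaller coordinate $k$.

(2) For each $k$, add a node $x_k$ over $v$. If $v$ is a chance vertex, its children are the nodes $q_k(v')$. If $v\in V_i$, its child is $q_k(v^*)$. In both cases the nodes $x_k$ satisfy (1). In the second case $x_k$ is supported, because for every successor $v'$,
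$$\gamma_i(x_k)\ge a_i(v^*)\ge a_i(v')=\gamma_i(q_i(v')).$$

(3) Make every $v'\notin C$ terminal, with payoff $a(v')$. By the induction hypothesis, this terminal game has a witness $W$. Denote its values by $\omega$.

For each $k$, add a copy $x_k$ of every node $x$ of $W$, where for $x$ over $v'\notin C$ the copy $x_k$ is the existing node $q_k(v')$. By (1) and linearity,
$$\gamma(x_k)\ge\omega(x)\qquad\text{and}\qquad\gamma_k(x_k)=\omega_k(x).$$
Let $x$ lie over $v\in C\cap V_i$, and let $v'$ be a successor of $v$. Some node $y$ of $W$ over $v'$ satisfies $\omega_i(y)\le\omega_i(x)$. Then $\gamma_i(y_i)=\omega_i(y)\le\gamma_i(x_k)$. So all new nodes are supported, and $\omega(x)$ is available at the vertex of $x$.

Since $W$ has a node over $C$ and is absorbing, some node $x$ over a vertex $v\in C$ has a child over a vertex $v'\notin C$. By hypothesis $v$ is not a chance vertex. Therefore $\omega(x)=a(v')$. ∎

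### 3.2 The Transfinite Iteration

A *labeling* is a map $\alpha:V\to\mathbb R^\Pi$ that equals $r$ on $T$. It is available if each $\alpha(v)$ is available at $v$. For a chance vertex $v$ we write $p\alpha(v)=\sum_{v'}p(v,v')\alpha(v')$.

**Definition 13.** A chance vertex $v$ is *good* for $\alpha$ if $\alpha(v)\le p\alpha(v)$. An edge $(v,v')$ with $v\in V_i$ is *good* for $\alpha$ if
$$\alpha(v)\le\alpha(v')\qquad\text{and}\qquad\alpha_i(v')\ge\alpha_i(v'')\ \text{ for all successors } v'' \text{ of } v.$$
The labeling $\alpha$ is *complete* if all chance vertices are good and some routing uses only good edges.

A *step* changes a labeling at a single vertex $v\in N$, in one of two ways.

- A step of *type $v$*, for a chance vertex $v$, replaces $\alpha(v)$ by $\min(\alpha(v),p\alpha(v))$.
- A step of *type $(v,v')$*, for an edge with $v\in V_i$, replaces $\alpha(v)$ by $\min(\alpha(v),\alpha(v'))$. It is allowed only if
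$$\max(\alpha_i(v),\alpha_i(v'))\ge\alpha_i(v'')\quad\text{for all successors } v'' \text{ of } v. \tag{2}$$

**Lemma 14.** *Let $\alpha\le\gamma^\tau$ be available and not complete. Then some step turns $\alpha$ into a different available labeling.*

*Proof.* If a chance vertex $v$ is not good, take the step of type $v$. If a vertex $v\in V_i$ has no good edge, take the step of type $(v,v')$ for a successor $v'$ that maximizes $\alpha_i$. In both cases $\alpha$ changes, and it remains available by Lemma 12(1) and (2).

Otherwise, let $H$ be the graph formed by the good edges and all edges out of chance vertices. If $T$ were reachable in $H$ from every vertex, shortest paths would give a routing of good edges. Since $\alpha$ is not complete, $H$ therefore has a bottom strongly connected component $C\subseteq N$. It contains all successors of its chance vertices.

For each $k$, the set of vertices at which $\alpha_k$ attains its maximum over $C$ is closed under the edges of $H$. Hence $\alpha$ is constant on $C$. Each $v\in C\cap V_i$ has a good edge inside $C$, so
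$$\alpha_i(v)=\max\{\alpha_i(v'') : (v,v'')\in E\}. \tag{3}$$
By (3), any edge $(v,v')$ from such a vertex with $\alpha(v)\le\alpha(v')$ is good, and thus stays in $C$. In other words,
$$\alpha(v)\not\le\alpha(v')\quad\text{for every edge } (v,v') \text{ leaving } C. \tag{4}$$

Suppose that $C=N$. Then no chance vertex has a successor in $T$, so $\tau$ chooses some edge $(v,t)$ with $t\in T$. We get $\alpha(v)\le\gamma^\tau(v)=r(t)=\alpha(t)$, contrary to (4).

Thus $C\subsetneq N$. Lemma 12(3) gives an edge $(v,v')$ leaving $C$ such that $\alpha(v')$ is available at $v$. The step of type $(v,v')$ is allowed by (3), changes $\alpha$ by (4), and preserves availability by Lemma 12(1). ∎

The next lemma is the reason why we obtain exact equilibria with finite memory. It replaces an infinite tail of steps by at most $|\Pi|\,|V|$ new nodes.

**Lemma 15.** *Let $\lambda$ be a limit ordinal and let $(\alpha^\xi)_{\xi<\lambda}$ be available labelings. Suppose that each $\alpha^{\xi+1}$ is obtained from $\alpha^\xi$ by a step, and that $\alpha^\mu=\inf_{\xi<\mu}\alpha^\xi$ for every limit $\mu<\lambda$. Then $\alpha=\inf_{\xi<\lambda}\alpha^\xi$ is available.*

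*Proof.* Coordinates of available vectors are averages of terminal payoffs, so $\alpha$ is finite.

Call a type *$k$-recurrent* if steps of that type that strictly lower coordinate $k$ occur cofinally in $\lambda$. There are finitely many types and players. So there is $\zeta<\lambda$ from which on, for each $k$, every step that lowers coordinate $k$ has a $k$-recurrent type. Let $U_k$ be the set of vertices at which some type is $k$-recurrent. Then
$$\alpha_k(v)=\alpha_k^\zeta(v)\quad\text{for } v\notin U_k. \tag{5}$$

Passing to the limit along the steps of a $k$-recurrent type gives the following.

- If the chance vertex $v$ is $k$-recurrent, then it is good for $\alpha$, and $\alpha_k(v)=p\alpha_k(v)$.
- If the edge $(v,v')$ is $k$-recurrent, then $\alpha(v)\le\alpha(v')$, $\alpha_k(v)=\alpha_k(v')$, and (2) holds for $\alpha$. In particular, the edge is good for $\alpha$.

We claim that $V\setminus U_k$ is reachable from each vertex of $U_k$ along $k$-recurrent edges and edges out of chance vertices. Otherwise, some non-empty $X\subseteq U_k$ is closed under these edges. Let $m$ be the minimum of $\alpha^\zeta_k$ on $X$. From $\zeta$ on, a step that lowers coordinate $k$ in $X$ replaces it by an average of values of that coordinate on $X$. By transfinite induction, $\alpha_k^\xi\ge m$ on $X$ for all $\xi\geq\zeta$. Hence coordinate $k$ is never lowered again at a vertex where $m$ is attained. This contradicts $X\subseteq U_k$.

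By the claim, we can choose one $k$-recurrent edge at each vertex of a player in $U_k$, so that $V\setminus U_k$ remains reachable. Take a $\tau$-admissible chart with nodes $q_k(v)$ that satisfy (1) for $\alpha^\zeta$. Put $x_k(v)=q_k(v)$ for $v\notin U_k$. For $v\in U_k$, add a new node $x_k(v)$ over $v$. Its children are the nodes $x_k(v')$, where $v'$ is the chosen successor or, at a chance vertex, any successor. The result is a chart.

For all $v$ and $k$ we have
$$\gamma(x_k(v))\ge\alpha(v)\qquad\text{and}\qquad\gamma_k(x_k(v))=\alpha_k(v).$$
Outside $U_k$, this follows from $\alpha^\zeta\ge\alpha$ and (5). On $U_k$, it follows from the two items above and Lemma 10.

Finally, let $v\in U_k\cap V_i$, with chosen edge $(v,v')$. This edge is good, so for every successor $v''$ of $v$,
$$\gamma_i(x_k(v))=\gamma_i(x_k(v'))\ge\alpha_i(v')\ge\alpha_i(v'')=\gamma_i(x_i(v'')).$$
Thus all new nodes are supported, and $\alpha$ is available. ∎

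### 3.3 Construction of a Witness

*Proof of Theorem 7.* Let $\tau$ be a routing, and start from $\alpha^0=\gamma^\tau$. Apply Lemma 14 as long as the labeling is not complete, and take infima at limit ordinals. All labelings are available, by Lemmas 14 and 15. They are pairwise distinct, so the process cannot run through all ordinals. It stops at a complete available labeling $\alpha$.

Let $W_\tau$ be a $\tau$-admissible chart containing nodes $q_k(v)$ for $\alpha$, for all $v$ and $k$. Let $\tau^+$ be a routing of good edges. Lemma 10, applied to $Q_{\tau^+}$, gives $\gamma^{\tau^+}\ge\alpha$. For $v\in V_i$ and any successor $v''$ of $v$, we get
$$\gamma_i^{\tau^+}(v)=\gamma_i^{\tau^+}(\tau^+(v))\ge\alpha_i(\tau^+(v))\ge\alpha_i(v'')=\gamma_i(q_i(v'')).$$
Hence $W_\tau$ supports every node over $v$ whose value is $\gamma^{\tau^+}(v)$.

There are finitely many routings, so the map $\tau\mapsto\tau^+$ has a cycle. Let $W$ be the disjoint union of the charts $W_\tau$ along this cycle. For $\tau$ on the cycle, each node of $W_{\tau^+}$ is either supported by $W_{\tau^+}$, or has the value given by $\gamma^{\tau^+}$ and is supported by $W_\tau$. So $W$ is a witness. ∎

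## 4 Reachability Games and Related Payoffs

We now turn witnesses into equilibria. The first consequence needs no continuity assumption.

**Theorem 16.** *Every game with bounded prefix-independent payoffs has a pure finite-memory weak SPE.*

*Proof.* In each bottom strongly connected component $B$ of the graph, choose a vertex $b$ and a pure memoryless profile that follows shortest paths to $b$. This profile reaches $b$ almost surely. By prefix-independence, it has the same payoff $r(B)$ after every history that ends in $B$. Hence one-shot deviations in $B$ change no payoff.

Make the vertices of each $B$ terminal, with payoff $r(B)$. Use the profile given by Theorem 7 and Lemma 9 until some $B$ is reached, and the memoryless profile afterwards. This is a very weak SPE, hence a weak SPE by Proposition 4. ∎

Our main result is the following.

**Theorem 17.** *Every reachability game and every positive recursive game has a pure finite-memory SPE. So does every safety game, and every game with discounted payoffs $(1-\beta)\sum_n\beta^ng_i(\rho_n)$, $0<\beta<1$. For rational data, such an SPE can be computed.*

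*Proof.* *Positive recursive games.* The payoffs are prefix-independent, and they are lower semicontinuous because $r\ge0$. Apply Theorem 16 and Proposition 4.

*Reachability games.* Record in each vertex the set $J$ of players who have visited their target. In this finite product, player $i$ wins if he eventually belongs to $J$. This payoff is prefix-independent and lower semicontinuous, so the same argument applies.

*Discounted games.* After adding a constant, we may assume $g\ge0$. In front of each vertex $v$, insert a chance vertex that stops the game with probability $1-\beta$ and payoff $g(v)$. We obtain a positive recursive game. After each history, its expected payoffs are a positive affine transformation of the discounted ones. Hence its SPEs are SPEs of the discounted game.

*Safety games.* Record in each vertex the set $J$ of players who have lost. Let $T$ be the set of vertices of the product from which some profile keeps $J$ unchanged with probability 1. Each vertex of a player in $T$ has a successor in $T$ with the same $J$, and all successors of a chance vertex in $T$ have this property. So one pure memoryless profile $\pi$ keeps $J$ unchanged from all of $T$.

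Every profile reaches $T$ almost surely. Indeed, the set of vertices visited infinitely often is almost surely strongly connected and closed under chance moves. The set $J$ is constant on it, so it is contained in $T$.

Make $T$ terminal, with payoff 1 for the players outside $J$ and 0 for the others. Follow $\pi$ in $T$ and the profile of Lemma 9 outside $T$, restarting the latter whenever the play leaves $T$. In $T$, each player gets the best payoff that he can still obtain. Outside $T$, under any deviation of player $i$, coordinate $i$ of the value of the current node is a bounded supermartingale until $T$ is reached. So no deviation is profitable.

*Computability.* In each case the terminal game has rational data that can be computed. Enumerate its charts, compute their values by linear algebra, and test Definition 6. The search ends by Theorem 7. ∎

In contrast with reachability games without chance, the memory cannot be bounded in terms of the graph and the number of players.

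**Proposition 18.** *For $0<p<1$, player 1 needs at least $1/(2p)$ memory states in every pure SPE of $\mathcal G_p$.*

*Proof.* Let round $n$ begin at the history $(uvc)^nu$. If player 2 stops in some round, then so does player 1, since $\frac12>0$. If nobody stops from some round on, then player 2 gets $0<\frac12$, which is impossible. So player 1 stops in infinitely many rounds. Fix such a round $n\ge1/(2p)$.

We show by induction on $k$ that nobody stops in round $n-k$, for $1\le k<1/(2p)$. If both players pass in that round, the payoff is $(1-\theta/2,\theta)$ with $\theta=(1-p)^k$. Since $\frac12<\theta<1$, player 2 strictly prefers to pass, and then so does player 1.

In round $n-k$, for $0\le k<1/(2p)$, player 1 therefore passes exactly $k$ times before he stops. His memory states in these rounds are pairwise distinct. ∎

## 5 Quantitative Reachability Games with Chance

In a *quantitative reachability game*, player $i$ has a target $R_i\subseteq V$ and weights $w_i:V\to(0,\infty)$. His cost is the total weight of the vertices that precede the first visit to $R_i$, and it is infinite if there is no such visit. His payoff is minus this cost. With unit weights and no chance, these are the games of [3].

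**Theorem 19.** *Every quantitative reachability game has a pure finite-memory SPE. For rational data, such an SPE can be computed.*

The proof follows the plan of Section 3, with one new difficulty. A player with an infinite expected cost may be able to make it finite by infinitely many deviation steps, although no finite number of them helps. We therefore equip charts with explicit replies to such a player.

### 5.1 Sound Charts

We first consider *weighted terminal games*. They have a set $T$ of terminal vertices, not necessarily reachable, payoffs $r:T\to[-\infty,0]^\Pi$, and weights $w:N\to(0,\infty)^\Pi$. A play that ends in $t$ pays $r(t)$ minus its total weight. Any other play pays $-\infty$ to everybody.

Charts are as in Definition 5, except that terminal nodes need not be reachable. The value $\gamma(q)\in[-\infty,0]^\Pi$ is the expected payoff from $q$. We add the following notions.

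- A node $q$ is *$i$-lost* if $\gamma_i(q)=-\infty$.
- Each $i$-lost node over $v\in V_i$ comes with *replies*: one node of the chart over each successor of $v$ other than the vertex of its child.
- The *$i$-walk* follows the children, except that at an $i$-lost node over $V_i$, player $i$ may move to a reply.
- A node is *$i$-doomed* if, in the $i$-walk from it, no strategy of player $i$ almost surely reaches a node that is not $i$-lost.
- A chart is *sound* if, for every $i$, all replies of nodes over $V_i$ are $i$-doomed.
- A node $q$ over $v\in V_i$ is *supported* by $Q$ if it is $i$-lost, or if over each successor of $v$ some node $q'$ of $Q$ satisfies $\gamma_i(q')-w_i(v)\le\gamma_i(q)$.

**Lemma 20.**

1. *In a sound chart, every $i$-lost node is $i$-doomed.*
2. *Lemma 10 holds for $\varphi$ with values in $[-\infty,0]$, when $w_k(v)$ is subtracted from the mean at each node over $v$. In the case of equality, $\varphi$ must be finite.*
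3. *A sound witness yields a pure finite-memory SPE.*

*Proof.* (1) Replies are doomed, so a strategy that succeeds almost surely only follows children. The finite Markov chain then reaches a node that is not $i$-lost in finite expected time. So the starting node is not $i$-lost.

(2) Let $\theta$ be the exit time from $X$, and let $S_n$ be the weight $w_k$ accumulated in $\min(n,\theta)$ moves. Iterating the hypothesis gives
$$\varphi(q)\le\mathbb E\big[-S_n+\mathbf 1_{\theta\le n}\,\gamma_k(q_\theta)+\mathbf 1_{\theta>n}\,\varphi(q_n)\big].$$
The last term is nonpositive. The expectation of the other two tends to $\gamma_k(q)$ by monotone convergence. In the case of equality, $\gamma_k(q)\ge\varphi(q)$ is finite. Then $\theta$ is almost surely finite, and the expectation of the last term tends to 0.

(3) Define the profile as in Lemma 9, using the replies where they exist. Consider a deviation of player $i$ that has a finite expected payoff from the current node. It almost surely ends in a terminal node that is not $i$-lost. By (1), it almost surely avoids all $i$-lost nodes. On the other nodes $\gamma_i$ is bounded, and $\gamma_i$ minus the accumulated weight is a supermartingale. By dominated convergence, the deviation is not profitable. ∎

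### 5.2 Bases

A *base* is a sound chart with at most $|\Pi|\,|V|$ nodes and at least one node over each vertex. There are finitely many bases up to isomorphism. They replace the routings of Section 3.

A *subgraph* keeps all edges out of chance vertices and at least one edge out of each vertex of a player. Let $T_i=\{t\in T: r_i(t)>-\infty\}$. For a subgraph $H$, let $\mathrm{Win}_i(H)$ be the set of vertices from which player $i$ can reach $T_i$ almost surely in $H$, against all other players.

We use a classical fact [7, 12]: in a finite zero-sum turn-based stochastic reachability game, both sides have pure memoryless strategies that are optimal from every vertex.

**Lemma 21.** *Let $H$ be a subgraph in which, for all $i$, every vertex of $V_i\setminus\mathrm{Win}_i(H)$ keeps all its edges. Then there is a base whose children follow edges of $H$.*

*Proof.* Start with $K=H$. While some player $i$ has a vertex in $V_i\cap\mathrm{Win}_i(K)$ with two edges in $K$, keep on $V_i\cap\mathrm{Win}_i(K)$ only the edges of a memoryless winning strategy. No set $\mathrm{Win}_j(K)$ shrinks in this process.

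At the end, every profile in $K$ reaches $T_i$ almost surely from $\mathrm{Win}_i(K)$. Each vertex of $V_i\setminus\mathrm{Win}_i(K)$ still has all its edges of $E$, so none of its successors is in $\mathrm{Win}_i(K)$.

For each $i$, choose a pure memoryless profile in $K$ in which the other players optimally oppose reaching $T_i$. Let $Q^i$ be its chart, and take the disjoint union of the $Q^i$. No node over $\mathrm{Win}_i(K)$ is $i$-lost. Choose the replies of all $i$-lost nodes over $V_i$ in $Q^i$. They lie outside $\mathrm{Win}_i(K)$.

From such a reply, the $i$-walk stays in $Q^i$ and uses edges of $K$. If it reached a node that is not $i$-lost almost surely, it would go on to reach $T_i$ almost surely. This is impossible, so the replies are $i$-doomed. ∎

### 5.3 The Iteration with Infinite Values

Fix a base $B$. A chart is *$B$-admissible* if it is sound and each of its nodes is supported by it or has the same vertex and value as a node of $B$. Labelings now take values in $[-\infty,0]^\Pi$. Availability is defined by (1), with $B$-admissible charts.

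Let $H(\alpha)$ be the subgraph that keeps, at each $v\in V_i$, all edges to successors that maximize $\alpha_i$.

**Lemma 22.** *There is an available labeling $\alpha$ such that*
$$\alpha(v)\le p\alpha(v)-w(v)\qquad\text{and}\qquad\alpha(v)\le\alpha(v')-w(v) \tag{6}$$
*for every chance vertex $v$, and for every edge $(v,v')$ of $H(\alpha)$ out of a vertex of a player, respectively.*

*Proof.* Let $\alpha^0(v)$ be the value of some node of $B$ over $v$. As long as an inequality in (6) fails, replace $\alpha(v)$ by the minimum of its two sides. Take infima at limit ordinals. The process stops, so it suffices to prove that availability is preserved.

*Successor ordinals.* Add nodes $x_k$ as in Lemma 12(2), and take a minimum as in Lemma 12(1). If $x_k$ lies over $v\in V_i$ and is not $i$-lost, it is supported as before. If it is $i$-lost, then $\alpha_i=-\infty$ at a maximizing successor, hence at every successor $v''$. We take the nodes $q_i(v'')$ as replies. They are $i$-doomed by Lemma 20(1).

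*Limit ordinals.* Define $\alpha$, $\zeta$, $U_k$ and the $k$-recurrent types as in Lemma 15. Equation (5) holds. Passing to the limit shows that $k$-recurrent edges belong to $H(\alpha)$, and that $k$-recurrent types satisfy (6) with equality in coordinate $k$. Put
$$F_k=\{v:\alpha_k(v)>-\infty\},\qquad D_k=U_k\setminus F_k.$$
The function $\alpha^\zeta_k$ is finite on $U_k$, since it is lowered there later.

Consider the zero-sum game played on $D_k$ in which player $k$ may use all his edges and the other players may use only $k$-recurrent edges. It ends when the play leaves $D_k$, and player $k$ wins if it ends in $F_k$.

We claim that player $k$ wins almost surely from no vertex of $D_k$. Otherwise, let $X\subseteq D_k$ be his almost-sure winning region, and fix a memoryless winning strategy. For $v\in X\cup F_k$, let $d(v)$ be the largest expected weight $w_k$ that the others can make him pay before $F_k$ is reached. In the resulting finite Markov decision process, all strategies reach $F_k$ almost surely. So $d$ is finite. For $v\in X$, it satisfies $d(v)\ge w_k(v)+d(v')$ along the fixed edges of player $k$ and the $k$-recurrent edges of the others. The same holds on average at chance vertices.

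Let $m$ be a finite lower bound for $\alpha_k^\zeta$ on $X$ and for $\alpha_k$ on $F_k$. By transfinite induction, $\alpha_k^\xi\ge m-d$ on $X\cup F_k$ for all $\xi\ge\zeta$. Indeed, at a vertex of player $k$, a step uses a successor that maximizes $\alpha_k^\xi$, and this successor is at least as good as the fixed one. At other vertices, a step that lowers coordinate $k$ has a $k$-recurrent type. Thus $\alpha_k$ is finite on $X$, a contradiction. This proves the claim.

Now choose one $k$-recurrent edge at each vertex of a player in $U_k$. On $D_k$, let the other players follow an optimal memoryless strategy of the zero-sum game. Define the nodes $x_k(v)$ as in Lemma 15. Lemma 20(2) gives $\gamma(x_k(v))\ge\alpha(v)$.

We also have $\gamma_k(x_k(v))=\alpha_k(v)$ for all $v$:

- Outside $U_k$, this is (5).
- From $U_k\cap F_k$, all children lie over $F_k$, and the case of equality in Lemma 20(2) applies.
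- From $D_k$, the claim shows that with positive probability the chain either stays in $D_k$ forever or reaches an old $k$-lost node. So its value is $-\infty$.

Consider a new node $x_k(v)$ with $v\in V_i$. Its edge belongs to $H(\alpha)$. If it is not $i$-lost, it is therefore supported by the nodes $x_i(v'')$, as in Lemma 15. If it is $i$-lost, then $\alpha_i(v'')=-\infty$ for all successors $v''$, and we take the nodes $x_i(v'')$ as replies.

For $v''\notin U_i$, such a reply is an old $i$-lost node, hence $i$-doomed. For $v''\in D_i$, the $i$-walk from it is a play of the zero-sum game against the optimal strategy, until it leaves $D_i$. Whatever player $i$ does, with positive probability it stays in $D_i$ forever or reaches an old $i$-doomed node. So this reply is $i$-doomed too, and the chart is sound. ∎

*Proof of Theorem 19.* We first show that every weighted terminal game has a sound witness. A base exists, by Lemma 21 with $H=E$. Given a base $B$, take $\alpha$ from Lemma 22, and a $B$-admissible chart $W_B$ that realizes it.

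By (6) and Lemma 20(2), every chart whose children follow $H(\alpha)$ has values at least $\alpha$. If $v\in V_i$ loses an edge in $H(\alpha)$, then $\alpha_i$ is finite at its remaining successors. All pure memoryless profiles in $H(\alpha)$ then give player $i$ a finite payoff from $v$, so $v\in\mathrm{Win}_i(H(\alpha))$.

Lemma 21 thus gives a base $B^+$ whose children follow $H(\alpha)$. Its values are at least $\alpha$, and its edges maximize the owner's coordinate of $\alpha$. So all its nodes are supported by $W_B$. As in Section 3.3, the union of the charts $W_B$ along a cycle of $B\mapsto B^+$ is a sound witness.

We return to the quantitative reachability game. For $I\subseteq\Pi$, let $\mathcal G^I$ be the game in which the players outside $I$ always get 0. We construct a pure finite-memory SPE of $\mathcal G^I$ by induction on $|I|$. The case $I=\emptyset$ is trivial.

For $I\neq\emptyset$, make every $t\in\bigcup_{i\in I}R_i$ terminal. Give it the payoff from $t$ of the SPE already built for the set $\{i\in I:t\notin R_i\}$. Fix one edge at each remaining vertex of a player outside $I$, and treat that vertex as a chance vertex. This is a weighted terminal game for the players in $I$. It has a pure finite-memory SPE by Lemma 20(3).

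Follow this SPE, and restart it whenever a player outside $I$ does not take his fixed edge. When a terminal vertex is reached, switch to the SPE attached to it. The players outside $I$ are indifferent, and a player in $I$ can get no more than $r_i(t)$ after reaching $t$. So we obtain an SPE of $\mathcal G^I$. The case $I=\Pi$ is the theorem.

Soundness is an almost-sure reachability question in finite Markov decision processes, hence decidable. So sound witnesses can again be found by enumeration. ∎

## 6 Games with ω-Regular Objectives

In this section we show that the theorem of Ummels [18] does not extend to games with chance, even approximately.

We use terminal payoffs in $[0,1]^2$ as an abbreviation. Such a vertex stands for a lottery over absorbing vertices, each of which is won by a specified set of players.

**Theorem 23.** *There is a two-player game with a Büchi objective and a co-Büchi objective that has no ε-SPE for any ε < 1/6.*

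*Proof.* Consider the following game.

| Vertex | Owner | Successors |
|---|---|---|
| $u$ | player 2 | $v$, or $v'$ |
| $v$ | player 1 | $u$, or the terminal $a$ with payoff $(\frac14,\frac12)$ |
| $v'$ | player 1 | $u$, or the terminal $b$ with payoff $(\frac12,1)$ |

A non-terminating play is won by player 1 if it visits $v'$ infinitely often, and by player 2 otherwise. Suppose that $\bar\sigma$ is an ε-SPE with ε < 1/6.

*The profile terminates almost surely after every history.* From $u$, player 1 guarantees $\frac14$ by stopping at once, and player 2 guarantees $\frac12$ by always moving to $v$. So both have payoff at least $\frac14-\varepsilon>0$ after every history that ends in $u$. By Lévy's martingale convergence theorem, the conditional payoffs converge almost surely to the realized ones. A non-terminating play visits $u$ infinitely often and pays 0 to one player. Such plays therefore have probability 0. In particular, player 1 gets at most $\frac12$ from $u$.

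*From $u$, the profile reaches $v'$ with probability at least $1-6\varepsilon$.* If $a$ is reached with probability $x$, the payoff is $(\frac12-\frac x4,\,1-\frac x2)$. After a history that ends in $v'$, player 1 can get $\frac12$. So there $x\le4\varepsilon$, and player 2 gets at least $1-2\varepsilon$. After a history that ends in $u$, player 2 can move to $v'$. So there he gets at least $1-3\varepsilon$, and $x\le6\varepsilon$. The claim follows, since $b$ can only be reached through $v'$.

*Player 1 has a profitable deviation.* Let him never stop. This does not decrease the probability of any finite path to $v'$. So after every history that ends in $u$, a further visit to $v'$ has probability at least $1-6\varepsilon>0$. By Lévy's zero-one law, $v'$ is almost surely visited infinitely often. Player 1 gets $1>\frac12+\varepsilon$, a contradiction. ∎

For exact SPEs, Theorem 17 and the example of [17] give a complete answer for the four basic objectives.

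**Corollary 24.** *Let $\mathcal C$ be a non-empty set of classes among reachability, safety, Büchi and co-Büchi. Every game with objectives from $\mathcal C$ has an SPE if and only if $\mathcal C$ consists of reachability alone or of safety alone.*

*Proof.* Sufficiency is Theorem 17. For necessity, consider the game $\mathcal G_0$ of Example 3. Player 1 has a safety objective and player 2 a reachability objective. Both objectives can also be written as Büchi objectives, and as co-Büchi objectives. We recall why this game has no SPE [17].

In an SPE, player 2 gets at least $\frac12$ at every visit to $v$. As in the previous proof, the play then terminates almost surely after every history. Player 1 gets at least $\frac12$ at every visit to $u$, so from there the play ends in $a$ almost surely. Hence player 2 never stops. But then player 1 gets 1 by never stopping, a contradiction. ∎

## 7 Conclusion and Future Work

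We have shown that exact SPEs survive the addition of chance for reachability objectives, whether the players care about the probability or the expected cost of reaching their targets. Pure finite-memory strategies suffice. For general ω-regular objectives, weak SPEs still exist, by Theorem 16 applied to the product with deterministic parity automata. However, even approximate SPEs may be absent.

Our algorithm is an enumeration, and the proof gives no upper bound on the size of a witness. By Proposition 18, this size can be exponential in the binary encoding of the game. Finding an upper bound, and the complexity of computing an SPE, are natural next questions. We also do not know whether Theorem 19 remains true when zero weights are allowed.

## References

1. D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica* 56, 1988.
2. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. *CONCUR*, 2021.
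3. T. Brihaye, V. Bruyère, N. Meunier, J.-F. Raskin. Weak subgame perfect equilibria and their application to quantitative reachability. *CSL*, 2015.
4. T. Brihaye, V. Bruyère, A. Goeminne, J.-F. Raskin. Constrained existence problem for weak subgame perfect equilibria with ω-regular Boolean objectives. *GandALF*, 2018.
5. V. Bruyère, S. Le Roux, A. Pauly, J.-F. Raskin. On the existence of weak subgame perfect equilibria. *FoSSaCS*, 2017.
6. K. Chatterjee, R. Majumdar, M. Jurdziński. On Nash equilibria in stochastic games. *CSL*, 2004.
7. A. Condon. The complexity of stochastic games. *Information and Computation* 96, 1992.
8. A. M. Fink. Equilibrium in a stochastic $n$-person game. *J. Sci. Hiroshima Univ.* 28, 1964.
9. J. Flesch, J. Kuipers, G. Schoenmakers, K. Vrieze. Subgame perfection in positive recursive games with perfect information. *Math. Oper. Res.* 35(1):193–207, 2010.
10. J. Flesch, J. Kuipers, A. Mashiah-Yaakovi, G. Schoenmakers, E. Solan, K. Vrieze. Perfect-information games with lower-semicontinuous payoffs. *Math. Oper. Res.* 35(4):742–755, 2010.
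11. J. Flesch, J. Kuipers, A. Mashiah-Yaakovi, G. Schoenmakers, E. Shmaya, E. Solan, K. Vrieze. Non-existence of subgame-perfect ε-equilibrium in perfect information games with infinite horizon. *Int. J. Game Theory* 43:945–951, 2014.
12. T. M. Liggett, S. A. Lippman. Stochastic games with perfect information and time average payoff. *SIAM Review* 11, 1969.
13. D. Fudenberg, D. Levine. Subgame-perfect equilibria of finite- and infinite-horizon games. *J. Econ. Theory* 31, 1983.
14. K. A. Hansen, M. Raskin. A stay-in-a-set game without a stationary equilibrium. *GandALF*, 2019.
15. J. Kuipers, J. Flesch, G. Schoenmakers, K. Vrieze. Pure subgame-perfect equilibria in free transition games. *European J. Oper. Res.* 199, 2009.
16. J. Kuipers, J. Flesch, G. Schoenmakers, K. Vrieze. Subgame perfection in recursive perfect information games. *Economic Theory* 71, 2021.
17. E. Solan, N. Vieille. Deterministic multi-player Dynkin games. *J. Math. Econ.* 39, 2003.
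18. M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. *FSTTCS*, 2006.
19. M. Ummels. *Stochastic Multiplayer Games: Theory and Algorithms.* PhD thesis, RWTH Aachen, 2010.
20. M. Alluwaym, J. C. A. Main, S. Schewe. Simple Nash equilibria for qualitative multiplayer games. arXiv:2607.07151, 2026.
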